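\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title[Uniform Dehn twist quotients]{Hierarchical hyperbolicity of mapping class groups modulo arbitrary large powers of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an absolute constant $K_0$ such that killing any set of conjugacy classes of Dehn twists in a mapping class group, with any exponents at least $K_0$, yields a hierarchically hyperbolic group. Behrstock--Hagen--Martin--Sisto proved this when all twists are killed and the exponent is a multiple of a constant depending on the surface. Our result covers the case of non-separating twists alone, which was left open by Mangioni--Sisto. The proof rests on a Greendlinger lemma with absolute constants and on new quasimorphisms of curve stabilizers. We also give two obstructions to taking further quotients.
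\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Killing large powers of Dehn twists is the mapping class group analogue of Dehn filling, and one expects the quotient to inherit the coarse geometry of the group. Behrstock--Hagen--Martin--Sisto confirmed this for the subgroup $DT_K$ generated by the $K$-th powers of all twists. As the main application of their combinatorial criterion, they showed that $MCG(S)/DT_K$ is a hierarchically hyperbolic group (HHG) when $K$ is a non-zero multiple of some constant $K_0(S)$ \cite[Theorem 2]{BHMS}. We prove the following.

\begin{thmintro}\label{thm:main}
There is an absolute constant $K_0$ with the following property. Let $S$ be a connected orientable surface of finite type and complexity at least $2$. Let $\alpha_1,\dots,\alpha_m$ be curves in distinct $MCG(S)$--orbits, and let $k_1,\dots,k_m\ge K_0$ be integers. Then
$$MCG(S)/\langle\langle T_{\alpha_1}^{k_1},\dots,T_{\alpha_m}^{k_m}\rangle\rangle$$
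is hierarchically hyperbolic and acylindrically hyperbolic. The image of $T_{\alpha_j}$ has order exactly $k_j$, and twists about curves in the remaining orbits have infinite order.
\end{thmintro}

The structure is described in Theorem~\ref{thm:structure}. Theorem~\ref{thm:main} improves on \cite[Theorem 2]{BHMS} in three ways:
\begin{itemize}
\item any of the orbits of twists may be left alive;
\item the exponents are independent, and subject to no divisibility condition;
\item the threshold does not depend on the surface.
\end{itemize}
We do not compute $K_0$. The constants of the hierarchical structure do depend on $S$ and on the exponents.

\subsection*{A uniform Greendlinger lemma}
Earlier work on these quotients \cite{DFDT,BHMS,MS24,MS26} relies on Dahmani's composite rotating families \cite{Dah}. That theory requires the rotations to preserve a finite coloring of the curves, as in \cite{BBF}, and its constants grow with the number of colors. This is the source of both the divisibility condition and the dependence on $S$. We replace it by a direct argument. Let $N$ be the kernel in Theorem~\ref{thm:main}, and write $k(\alpha)=k_j$ for $\alpha$ in the orbit of $\alpha_j$. We call such curves \emph{killed}.

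\begin{thmintro}\label{thm:green}
There is an absolute constant $R\le K_0/100$ such that, if $x$ is a curve and $n\in N$ satisfies $nx\ne x$, then some killed curve $\alpha$ has annular distance $d_\alpha(x,nx)>k(\alpha)-R$.
\end{thmintro}

We use this to lift configurations from the quotient by bending them at large twists, an idea taken from \cite{DFDT,BHMS}.

\subsection*{Surviving twists}
Mangioni--Sisto conjectured that, given finitely many mapping classes, the quotient by all sufficiently divisible powers of them is an HHG \cite{MS24}. They proved this for twists on the five-punctured sphere, among other cases there, and recorded that in general it was open even for non-separating twists. Theorem~\ref{thm:main} proves the conjecture for Dehn twists, in the orientation-preserving mapping class group.

They also identified the obstacle. If $T_\gamma$ survives, then the image of $\Stab(\gamma)$ is a central extension, and its Euler class has to be bounded. For the five-punctured sphere the base is a hyperbolic group, so a theorem of Neumann--Reeves applies \cite{NR}. Boundedness for quotients by powers of pseudo-Anosovs is studied in \cite{FMS,Tao}. Here the base is usually not hyperbolic. We show that the extension is nevertheless carried by hyperbolic quotients of arc graphs, and run the Neumann--Reeves argument on those. The resulting quasimorphisms give quasi-lines that replace the annular curve graphs, a device used in \cite{HRSS,MS24,Man26}.

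\subsection*{Obstructions to further quotients}
Twists cannot be replaced by multitwists in Theorem~\ref{thm:main}. In genus at least $3$, no quotient by a common power of the bounding pair maps is an HHG, so the Mangioni--Sisto conjecture is false in full generality (Proposition~\ref{prop:bp}).

In \cite{BHMS}, the quotient by twists is the first step of a tower that ends in a hyperbolic group, provided that the hyperbolic groups met along the way are residually finite. A hyperbolic group that is not residually finite has since been announced \cite{OAI}, but one could still hope that these particular groups behave well, as suggested in \cite[Remark 7]{BHMS}. Using the action of the absolute Galois group, we show that sufficiently deep quotients of this kind fail to be residually finite already for the five-punctured sphere (Proposition~\ref{prop:galois}). We do not decide whether mapping class groups of genus at least $3$ have infinite hyperbolic quotients.

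\medskip
\textbf{Outline.} Section~\ref{sec:background} fixes notation and states the structure theorem. Section~\ref{sec:angles} introduces angles, which are used in Section~\ref{sec:green} to prove Theorem~\ref{thm:green}. Section~\ref{sec:lifting} contains the lifting lemmas. We check the axioms in Section~\ref{sec:axioms} and build the quasi-lines in Section~\ref{sec:lines}. Section~\ref{sec:final} finishes the proof of Theorem~\ref{thm:main} and gives the two obstructions.

\section{Background and setup}\label{sec:background}

\subsection{Curves and projections}
Until Section~\ref{sec:final} we allow any surface $S$ of complexity at least $1$. Curves are isotopy classes of essential simple closed curves. Two curves \emph{cross} if their intersection number is positive, and \emph{miss} each other otherwise. A \emph{system} is a multicurve or a complete clean marking, viewed as a finite set of curves. For systems, $i(A,B)$ is the sum of the pairwise intersection numbers.

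We use the definitions of hierarchically hyperbolic space (HHS) and group from \cite[Definitions 2.1 and 2.4]{BHMS}. A \emph{domain} is an element of the usual index set for $MCG(S)$ \cite[Section 11]{BHS19}, that is, a possibly disconnected essential subsurface without pants components. We regard $\partial Y$ as a multicurve, and identify an annulus with its core. For a connected domain $Y$ and systems $A,B$ that cut it, $d_Y(A,B)$ is the diameter of $\pi_Y(A)\cup\pi_Y(B)$ in the curve graph $\C Y$. A lower bound on $d_Y$ includes the assertion that it is defined.

Throughout, $O(1)$ is a quantity bounded by an absolute constant. The graphs $\C Y$ are hyperbolic \cite{MM99}, and there is an absolute $c\ge1$ such that the following hold for connected domains.
\begin{enumerate}[(P1)]
\item $d_Y(A,B)\le c$ if $A,B$ are multicurves that miss each other, or equal or adjacent markings \cite{MM00}.
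\item If $Y\pitchfork Z$ and $d_Y(\partial Z,A)>c$, then $A$ cuts $Z$ and $d_Z(\partial Y,A)\le c$. This is Behrstock's inequality, with Leininger's uniform constant \cite{Beh,Man10}.
\item If $Y$ is properly nested in $W$, and all vertices of a geodesic from $u$ to $v$ in $\C W$ cut $Y$, then $d_Y(u,v)\le c$ \cite{MM00,Webb}.
\item If $Y$ is properly nested in $W$, then $A$ cuts $Y$ if and only if some $u\in\pi_W(A)$ does, and $d_Y(A,u)\le c$ for every such $u$.
\end{enumerate}
We will enlarge $c$ finitely many times before Section~\ref{sec:green}. The next lemma is a version of the classical intersection estimates for twists; compare \cite[Chapter 3]{FM}.

\begin{lemma}[Twisting]\label{lem:twist}
Let $u,v$ cross $\alpha$, and let $m=i(u,\alpha)i(v,\alpha)$. Let $r$ be the intersection number of the arc systems $u-\alpha$ and $v-\alpha$, with endpoints free to slide. There is $t\in\Z$ such that, for all $n\in\Z$,
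$$d_\alpha(u,T_\alpha^nv)=|n+t|+O(1),\qquad i(u,T^n_\alpha v)=r+m\big(|n+t|+O(1)\big).$$
\end{lemma}

\begin{proof}
Let $\mathbb A=\mathbb R/\Z\times[0,1]$ be a neighborhood of $\alpha$ that $u$ and $v$ meet minimally. Give its complement a hyperbolic metric with geodesic boundary, and realize the arcs there as parallel copies of geodesics orthogonal to the boundary. Make the strands in $\mathbb A$ linear. There are $r$ intersections outside $\mathbb A$. Slopes of disjoint strands differ by less than $1$, so for some $t$ each strand of $u$ meets each strand of $T_\alpha^nv$ in $|n+t|+O(1)$ points.

In the annular cover, take lifts of the two curves that cross the core. They do not meet in the two lifted components of $S-\mathbb A$ next to the core annulus, being orthogonal to a common boundary there. The regions beyond these are simply connected, and contribute at most $2$ to the algebraic intersection number. This gives the first formula.

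Suppose $|n+t|$ exceeds an absolute constant, so that all pairs of strands meet, always with the same handedness. We claim that there is no embedded bigon. A bigon would be cut by $\partial\mathbb A$ into two triangles and some quadrilaterals. No triangle lies outside $\mathbb A$, by orthogonality. No quadrilateral lies inside $\mathbb A$, as it would give two disjoint strands. So the bigon consists of two triangles in $\mathbb A$ joined by a quadrilateral, and its corners have opposite handedness, a contradiction. This gives the second formula for such $n$. The remaining $n$ follow, since one twist changes the intersection number by at most $m$.
\end{proof}

We enlarge $c$ so that both errors are at most $c/2$. In particular,
\begin{equation}\label{eq:lower}
i(u,v)\ge (d_\alpha(u,v)-c)\,i(u,\alpha)\,i(v,\alpha).
\end{equation}
We may also assume:
\begin{enumerate}[(P1)]\setcounter{enumi}{4}
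\item If $g$ is a multitwist about curves that miss $\alpha$ and differ from it, then $d_\alpha(u,gu)\le c$ for every $u$ crossing $\alpha$.
\end{enumerate}
Indeed, $g$ fixes some curve $w$ crossing $\alpha$. Hence it fixes all the $T_\alpha^nw$, and one of these is close to $u$ in $\C\alpha$.

\subsection{Statement of the structure theorem}
Fix a function $k$ from curves to $\{K_0,K_0+1,\dots\}\cup\{\infty\}$, and call $\alpha$ \emph{killed} if $k(\alpha)<\infty$. For killed $\alpha$ let $\Gamma_\alpha=\langle T_\alpha^{k(\alpha)}\rangle$, and let $N$ be generated by the $\Gamma_\alpha$. Our standing assumption is only that $k$ is $N$--invariant, and we prove Theorem~\ref{thm:green} in this generality. The absolute constant $K_0$ is chosen last, much larger than all other absolute constants in the paper. None of those depends on it.

\begin{thm}\label{thm:structure}
Suppose that $k$ is $MCG(S)$--invariant. Then $MCG(S)/N$ is an HHG whose index set is the set of $N$--orbits of domains. Two orbits are nested, or orthogonal, exactly when they have such representatives. The hyperbolic space of the orbit of $Y$ is $\C Y/\Stab_N(Y)$ if $Y$ is connected and non-annular, a quasi-line if $Y$ is an annulus that is not killed, and a point otherwise.
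\end{thm}

\section{Angles}\label{sec:angles}

By (P5), one twist about a curve disjoint from $\alpha$ hardly affects $d_\alpha$. A long product of such twists can affect it arbitrarily much. We now define a finer quantity that controls this drift.

\begin{defn}[Duals, shadows, angles]
A \emph{dual} of $\alpha$ is a curve $w$ with $i(w,\alpha)\in\{1,2\}$. The \emph{weight} of a sequence $w_0,\dots,w_l$ of duals is $\sum_j(1+i(w_j,w_{j+1}))$. The distance between two duals is the least weight of a sequence joining them.

Let $u$ cross $\alpha$. A \emph{shadow} of $u$ on $\alpha$ is a dual $w$ such that each arc of $w-\alpha$ is isotopic to an arc of $u-\alpha$, and $w$ minimizes $d_\alpha(u,\cdot)$ in its $\langle T_\alpha\rangle$--orbit. For $u,v$ crossing $\alpha$, the \emph{angle} $\theta_\alpha(u,v)$ is the diameter of the set of all shadows of $u$ and of $v$.
\end{defn}

Any two consecutive arcs of $u-\alpha$ supply a shadow. If one of them joins the two sides of $\alpha$, close it up. Otherwise they are attached to opposite sides, and we join them to each other. Angles are equivariant and satisfy the triangle inequality. By Lemma~\ref{lem:twist}, a shadow $w$ of $u$ has $d_\alpha(u,w)=O(1)$, and a dual is $O(1)$--close to its own shadows.

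\begin{lemma}\label{lem:angles}
After enlarging $c$, the following hold for $u,v,\beta$ crossing $\alpha$, and $\gamma\neq\alpha$ missing $\alpha$.
\begin{enumerate}[({A}1)]
\item $\theta_\alpha(u,v)\le c(1+i(u,v))$ and $d_\alpha(u,v)\le c(1+\theta_\alpha(u,v))$.
\item If $\theta_\alpha(u,v)>c$, then $i(u,v)>i(u,\alpha)$.
\item If $\theta_\alpha(\beta,u)>c$, then $u$ crosses $\beta$ and $\theta_\beta(\alpha,u)\le c$.
\item If $w$ is a shadow of $u$ on $\alpha$ and $i(w,\gamma)\ge5$, then $\theta_\gamma(u,w)\le c$.
\item If $\theta_\gamma(u,v)>c(1+\theta_\alpha(u,v))$, then $\theta_\alpha(u,T_\gamma^nv)\le\theta_\alpha(u,v)+c$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lower} we have $d_\alpha\le i+c$. So Lemma~\ref{lem:twist} bounds the intersection number of two shadows linearly in $i(u,v)$. This gives the first half of (A1), and summing along a sequence of duals gives the second.

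Next we adapt Leininger's argument to prove:
\begin{itemize}
\item[$(*)$] If $u$ and $v$ are each in minimal position with $\alpha$, and a subarc of $u$ that crosses $\alpha$ three times meets $v$ at most twice, then $\theta_\alpha(u,v)=O(1)$.
\end{itemize}
In the annular cover, take the lift of $u$ that crosses the core at the middle crossing. It consists of a lift of the subarc and two rays, each in a simply connected region cut off by another lift of $\alpha$. A lift of $v$ enters each region at most once, so $d_\alpha(u,v)=O(1)$. The subarc also supplies a shadow whose arcs meet those of $v$ boundedly. By Lemma~\ref{lem:twist}, it has bounded intersection with the shadows of $v$, proving $(*)$.

\textbf{(A2):} If $i(u,\alpha)\le2$, use (A1). Otherwise, by $(*)$, each of the $i(u,\alpha)$ pairs of consecutive arcs of $u-\alpha$ meets $v$ at least three times. Thus $2i(u,v)\ge3i(u,\alpha)$.

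\textbf{(A3):} The curves $u,\beta$ cross by (A2). Their shadows have large intersection number, so either some arc of $u-\alpha$ crosses $\beta$ three times, or $d_\alpha(\beta,u)$ is large. In the second case, the representatives in the proof of Lemma~\ref{lem:twist} are in minimal position, and a strand of $u$ crosses $\beta$ three times; push $\alpha$ to $\partial\mathbb A$. In both cases a subarc of $u$ disjoint from $\alpha$ crosses $\beta$ three times. Apply $(*)$ at $\beta$.

\textbf{(A4):} Draw the arcs of $w$ parallel to arcs of $u$. Then $w$ is in minimal position with $\gamma$, and one of its arcs crosses $\gamma$ three times. The parallel subarc of $u$ is disjoint from $w$. Apply $(*)$ at $\gamma$.

\textbf{(A5):} Join a shadow of $u$ to a shadow of $v$ by duals $w_j$ of $\alpha$, with weight at most $\theta_\alpha(u,v)$. If $i(w_j,\gamma)\ge5$ for all $j$, then (A1) and (A4) bound $\theta_\gamma(u,v)$ linearly in this weight, contrary to assumption. So some $w=w_j$ has $i(w,\gamma)\le4$. There is then a curve $w'$ that crosses $\alpha$, misses $\gamma$, and has $i(w,w')=O(1)$. Indeed, either $w'=w$ works, or $\alpha,w,\gamma$ fill a connected subsurface in one of finitely many topological configurations. As $T_\gamma$ fixes $\alpha$ and $w'$,
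$$\theta_\alpha(u,T_\gamma^nv)\le\theta_\alpha(u,w')+\theta_\alpha(w',v)\le\theta_\alpha(u,v)+O(1).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:green}}\label{sec:green}

\subsection{Outline}
Fix a curve $x$. We move through the orbit $Nx$ using the groups $\Gamma_\alpha$, with $i(x,\cdot)$ as a height. A peak reduction argument in the style of Whitehead reduces the theorem to the following statement: if $z\ne x$ has $d_\alpha(x,z)\le k(\alpha)-R$ for all killed $\alpha$, then no descending path leads from $z$ to $x$. A typical step of such a path replaces about $k(\alpha)/2$ twists in one direction by about as many in the other. We record the curves used along the path in a \emph{frame}, and show that all their angles stay large.

\subsection{Frames}
Given a curve $z$, call $\beta$ \emph{large} if it crosses $x$ and $z$, and $\theta_\beta(x,z)\ge100c$. For large curves $\beta,\beta'$ that cross, consider the conditions
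$$\theta_\beta(x,\beta')>c,\qquad\theta_{\beta'}(x,\beta)\le c,\qquad\theta_{\beta'}(\beta,z)>c,\qquad\theta_\beta(\beta',z)\le c.$$
By (A3) and the triangle inequality, each implies the next, cyclically. We write $\beta<\beta'$ if they hold. Exactly one of $\beta<\beta'$ and $\beta'<\beta$ holds. As in \cite{BBF}, this is a partial order: if $\beta<\beta'<\beta''$, then $\theta_{\beta'}(\beta,\beta'')\ge98c$, so $\beta$ crosses $\beta''$ and $\theta_\beta(\beta',\beta'')\le c$, whence $\beta<\beta''$. Antichains are multicurves.

\begin{defn}[Frame, bending]
A sequence of curves $\F=(\beta_1,\dots,\beta_r;z)$ is a \emph{frame} for $z$ if its \emph{entries} $\beta_j$ are distinct and large, and $\beta_i<\beta_j$ whenever $i<j$ and the two cross. For any sequence $\F$ and any $(n_1,\dots,n_r)\in\Z^r$, put $b_j=T_{\beta_j}^{n_j}$. The corresponding \emph{bending} of $\F$ is $(\beta_1',\dots,\beta_r';z')$, where $\beta'_j=b_1\cdots b_{j-1}\beta_j$ and $z'=b_1\cdots b_rz$.
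\end{defn}

Bending is an action of $\Z^r$ on sequences. Interchanging consecutive entries that miss each other commutes with this action, and does not affect which bendings are frames. We may therefore reorder a frame by any linear extension of $<$.

\begin{lemma}[Drift]\label{lem:drift}
There is an absolute constant $C\geq c$ with the following property. Let $\F$ be a frame for $z$, and let $z'$ be the endpoint of any bending of $\F$. Let $\alpha$ cross $x$ and $z$, and suppose that it misses, and differs from, every entry. Then for all $a\in\langle T_\alpha\rangle$,
$$d_\alpha(x,az')\le C(1+\theta_\alpha(x,az)).$$
\end{lemma}

\begin{proof}
For a set $U$ of entries, let $b_U$ be the ordered product of the corresponding $b_j$. It fixes $\alpha$. If $U\subseteq U'$ are downward closed, then $b_{U'}=b_Ub_{U'-U}$, since only commuting factors need to be interchanged.

Given a dual $w$ of $\alpha$, split the entries $\beta$ that cross $w$ into the set $I(w)$ where $\theta_\beta(x,w)>50c$, and the rest, $J(w)$. For entries $\beta<\beta'$, (A3) gives
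\begin{align}
\beta'\in I(w)&\ \Longrightarrow\ \theta_{\beta'}(\beta,w)\ge49c\ \text{ and }\ \theta_\beta(x,w)\ge98c,\label{eq:I}\\
\beta\in J(w)&\ \Longrightarrow\ \theta_\beta(w,\beta')\ge49c\ \text{ and }\ \theta_{\beta'}(\beta,w)\le c.\label{eq:J}
\end{align}
So $I(w)$ is downward closed and $J(w)$ is upward closed. Put $\hat w=b_{I(w)}w$.

Let $U\supseteq I(w)$ be downward closed, and let $H=U\cap J(w)$. Then $b_U=b_{U-H}b_H$ and $b_{U-H}w=\hat w$. If chains in $H$ have at most $\ell$ elements, then $b_H$ is a product of $\ell$ multitwists. By (P5),
\begin{equation}\label{eq:chain}
d_\alpha(\hat w,b_Uw)=d_\alpha(w,b_Hw)\le c(1+\ell).
\end{equation}

\textbf{The map $w\mapsto\hat w$ is Lipschitz:} Let $\gamma_1<\dots<\gamma_s$ be a chain in $J(w)\cap I(w')$, with $s\ge2$. By \eqref{eq:J} and (A2), the numbers $i(w,\gamma_p)$ strictly increase. By \eqref{eq:I} we have $\theta_{\gamma_{s-1}}(w,w')>c$, so $i(w,w')>i(w,\gamma_{s-1})\ge s-1$. Now apply \eqref{eq:chain} to both $w$ and $w'$, with $U=I(w)\cup I(w')$. We obtain
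$$d_\alpha(\hat w,\hat w')\le O(1)\cdot(1+i(w,w')).$$

\textbf{The endpoints:} Let $w$ be a shadow of $x$. If $\beta<\beta'$ both lay in $I(w)$, then \eqref{eq:I} and (A1) would give $i(w,\beta)\ge5$, and (A4) would give $\theta_\beta(x,w)\le c$, a contradiction. So $I(w)$ is an antichain, and $d_\alpha(x,\hat w)=O(1)$.

Let $w$ be a shadow of $az$, so that $a^{-1}w$ is a shadow of $z$. Suppose that $\beta<\beta'$ both lie in $J(w)$. Then \eqref{eq:J} gives $i(a^{-1}w,\beta')\ge5$ and $\theta_{\beta'}(\beta,a^{-1}w)\le c$, because $a$ fixes the entries. By (A4) we get $\theta_{\beta'}(\beta,z)\le2c$, whereas $\beta<\beta'$ forces this angle to be at least $99c$. So $J(w)$ is an antichain. Taking $U$ to consist of all entries in \eqref{eq:chain} gives $d_\alpha(\hat w,az')=O(1)$.

The lemma follows by summing along a sequence of duals of least weight from a shadow of $x$ to a shadow of $az$.
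\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
After enlarging $C$, the following holds. Suppose that $\F$ and its bending $\F'$ by $(n_1,\dots,n_r)$ are frames, for $z$ and $z'$. Let $\alpha,\alpha'$ be their $j$-th entries. Then for all $m\in\Z$,
$$d_{\alpha'}(x,T_{\alpha'}^{m-n_j}z')\le C(1+\theta_\alpha(x,T_\alpha^mz)).$$
\end{lemma}

\begin{proof}
Reorder $\F$ to list first the entries below $\alpha$, then $\alpha$, then those missing $\alpha$, and then those above $\alpha$. Accordingly $z'=b_-T_\alpha^{n_j}b_0b_+z$ and $\alpha'=b_-\alpha$. The left side equals $d_\alpha(b_-^{-1}x,T^m_\alpha b_0b_+z)$.

Let $\beta$ be the last entry of the first block, if there is one. Then $\beta<\alpha$ in $\F$ and $b_-\beta<\alpha'$ in $\F'$. So both $\theta_\alpha(x,\beta)$ and $\theta_\alpha(b_-^{-1}x,\beta)$ are at most $c$. In the same way, the first entry of the last block shows that $\theta_\alpha(z,b_+z)\le2c$. The left side is therefore $d_\alpha(x,T_\alpha^mb_0z)+O(1)$. Apply Lemma~\ref{lem:drift} to the entries missing $\alpha$.
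\end{proof}

Set $M=c(100c+2)$ and $R=C(1+M)+2c$.

\begin{lemma}[One step]\label{lem:step}
Let $\F$ be a frame for $z$ all of whose entries have $\theta_\beta(x,z)\ge M$. Bend it at a single entry $\gamma$, by $b\in\langle T_\gamma\rangle$, and suppose that $\theta_\gamma(x,bz)\ge M$. Then the result is a frame. At each of the other entries, the annular distance from $x$ to the endpoint changes by $O(1)$.
\end{lemma}

\begin{proof}
An entry $\beta<\gamma$ is unchanged. Since $\theta_\gamma(\beta,bz)\ge M-c$, (A3) gives $\theta_\beta(\gamma,bz)\le c$, so $\theta_\beta(z,bz)\le2c$. An entry $\beta>\gamma$ becomes $b\beta$, and symmetrically $\theta_\beta(x,b^{-1}x)\le2c$. In both cases the new entry is large, and the annular distance changes by $O(1)$.

Let $\beta\neq\gamma$ miss $\gamma$. The annular claim is (P5). If $\theta_\beta(x,bz)<100c$, then (A5) applied to $x$ and $bz$ gives $\theta_\beta(x,z)<101c<M$, a contradiction. Thus all new entries are large.

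If two entries are both unchanged, then so is the first of the four conditions defining their order. If both are moved by $b$, then the third condition is unchanged. Here $\gamma$ and the entries missing it count as being of both kinds. Any other pair lies on opposite sides of $\gamma$, and is distinct and correctly ordered by transitivity.
\end{proof}

\subsection{Descending paths}
Call $z$ \emph{irreducible} if no killed $\alpha$ has $d_\alpha(x,z)>k(\alpha)-R$.

\begin{prop}\label{prop:descent}
Let $z_0$ be irreducible. Suppose that $z_{t+1}=a_tz_t$ for $0\le t<m$, where $a_t\in\Gamma_{\alpha_t}$ and $d_{\alpha_t}(x,z_t)\ge k(\alpha_t)/3$. Then there are frames $\F_t$ for the $z_t$, with killed entries, such that $\F_{t+1}$ is the bending of $\F_t$ by $a_t$ at an entry equal to $\alpha_t$. In particular, $z_m\ne x$ if $m\ge1$.
\end{prop}

\begin{proof}
We follow each entry through time by its position. Call an entry $\beta$ of $\F_t$ \emph{certified} at time $t$ if $R\le d_\beta(x,z_t)\le k(\beta)-R$. In that case Lemma~\ref{lem:twist} gives $d_\beta(x,az_t)\ge R-2c$ for all $a\in\Gamma_\beta$. By Lemma~\ref{lem:compare} and the choice of $R$, an entry certified at one time has angle at least $M$ at every time when the sequence is a frame.

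We induct on $m$, requiring also that each entry be certified at some time. For $m=0$ take the empty frame. Suppose that $\F_0,\dots,\F_m$ are given, and let $\alpha=\alpha_m$.

Assume first that $\alpha$ is not an entry of $\F_m$. It is large by (A1). After reordering all the $\F_t$ in the same way, we insert $\alpha$ to get a frame $\G_m$. Undoing the bendings gives sequences $\G_t$ extending $\F_t$. We show by downward induction on $t$ that $\G_t$ is a frame, and that its new entry $\beta$ either satisfies $d_\beta(x,z_t)>k(\beta)-R$ or is certified at some time in $[t,m]$.

This holds for $t=m$. In either alternative, the new entry has angle at least $M$ at time $t$. The old entries have angle at least $M$ at all times. So $\G_{t-1}$ is a frame by Lemma~\ref{lem:step}. The annular distance at the new entry changes by $O(1)$, so when it first ceases to exceed $k(\beta)-R$, the entry is certified. This completes the downward induction. Since $z_0$ is irreducible, the new entry is certified at some time.

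We may thus assume that $\alpha$ is an entry of $\F_m$. As it is certified at some time, Lemma~\ref{lem:compare} gives $\theta_\alpha(x,a_mz_m)\ge M$. Lemma~\ref{lem:step} now provides $\F_{m+1}$. Finally, a frame for $x$ has no entries.
\end{proof}

\subsection{Peak reduction}
\begin{proof}[Proof of Theorem \ref{thm:green}]
Consider the connected graph with vertex set $\Stab_N(x)\backslash Nx$, in which distinct classes $[z]$ and $[bz]$ are adjacent whenever $b$ lies in some $\Gamma_\beta$. Such a $\beta$ crosses $x$ and $z$. The height $h(z)=i(x,z)$ and irreducibility depend only on $[z]$.

If an edge has $h(bz)\le h(z)$, then Lemma~\ref{lem:twist} gives $d_\beta(x,z)\ge k(\beta)/2-2c$. By Proposition~\ref{prop:descent}, a vertex other than $[x]$ is therefore reducible as soon as it can be reached from $[x]$ by a path of non-decreasing height. It remains to show that every vertex can be so reached.

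Let $z$ be reducible, say $d_\alpha(x,z)>k-R$ with $k=k(\alpha)$. Choose $a=T_\alpha^{\pm k}$ with $d_\alpha(x,az)\le d_\alpha(x,z)-k/2$. By Lemma~\ref{lem:twist},
\begin{equation}\label{eq:stable}
h(az')<h(z')\quad\text{whenever } z' \text{ crosses }\alpha\text{ and }d_\alpha(z,z')\le4c.
\end{equation}

\begin{claim}
If $[bz]$ is a neighbor of $[z]$ with $h(bz)\le h(z)$, then some vertex of height less than $h(z)$ is equal or adjacent to each of $[az]$ and $[bz]$.
\end{claim}

\begin{proof}
Let $b\in\Gamma_\beta$. If $\beta=\alpha$, take $az$. Otherwise it suffices to show that $abz$ or $baz$ is lower than $z$. If $\beta$ misses $\alpha$, then $h(abz)<h(bz)$ by (P5) and \eqref{eq:stable}.

Let $\beta$ cross $\alpha$. By (P2), either $d_\alpha(\beta,z)\le c$ and $d_\beta(x,\alpha)\le c$, or the same holds with $x$ and $z$ exchanged. Since $h(baz)=i(z,a^{-1}b^{-1}x)$, the two cases are symmetric, and we treat the first.

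If $bz$ crosses $\alpha$ and $d_\alpha(\beta,bz)\le3c$, then \eqref{eq:stable} applies again. Otherwise $d_\beta(\alpha,bz)\le c$, by (P1) or (P2), and so $d_\beta(x,bz)\le2c$. Moreover, \eqref{eq:lower} gives
$$i(\beta,z)=i(\beta,bz)\ge i(\alpha,bz),\qquad i(x,\beta)\ge\tfrac k2\,i(x,\alpha).$$
By Lemma~\ref{lem:twist},
$$h(z)-h(bz)>2\,i(x,\beta)\,i(\beta,z)\ge k\,i(x,\alpha)\,i(\alpha,bz)\ge h(abz)-h(bz).\qedhere$$
\end{proof}

Among paths from $[x]$ to a given vertex, choose one minimizing the sum of $4^h$ over its vertices. Suppose that the height drops somewhere, and let $[z]$ be the vertex just before the first drop. It is reducible, by the second paragraph of the proof. Applying the claim to both its neighbors replaces it by at most three lower vertices. This decreases the sum, a contradiction.
\end{proof}

\section{Lifting}\label{sec:lifting}

For a multicurve $\sigma$, let $N(\sigma)$ be generated by the $\Gamma_\alpha$ with $\alpha$ missing $\sigma$. The group $N(\partial Y)$ preserves each component of $Y$.

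\begin{defn}[Tight, reduced]
A pair of systems $(A,B)$ is \emph{tight} if no killed $\alpha$ has $d_\alpha(A,B)>\frac35k(\alpha)$. It is \emph{reduced} if no killed $\alpha$ has $d_\alpha(A,B)>\frac45k(\alpha)$. To \emph{shorten} $B$ towards $A$ in a subgroup $H\le N$ is to replace it by an $H$--translate that minimizes $i(A,B)$. By default $H=N$.
\end{defn}

If $d_\alpha(A,B)>k(\alpha)/2+10c$, then by Lemma~\ref{lem:twist} one of $T_\alpha^{\pm k(\alpha)}$ lowers $i(u,v)$ for all $u\in A$ and $v\in B$ that cross $\alpha$. It preserves the other intersection numbers. So after shortening, $d_\alpha(A,B)\le k(\alpha)/2+10c$ whenever $\Gamma_\alpha\le H$. For $H=N$ the pair is tight, and it stays tight if its annular distances are changed by $O(1)$.

For a connected non-annular domain $Y$, put $\W(Y)=\{Y\}$. For an annulus $\gamma$, let $\W(\gamma)$ consist of the connected domains $Y'$ with $\gamma\in\partial Y'$, including $\gamma$ itself. For systems cutting $Y$, define
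$$\Theta_Y(A,B)=\sup_{Y'\in\W(Y)}d_{Y'}(A,B).$$
Since $\partial Y\subseteq\partial Y'$, (P2) shows that for any curve $\alpha$,
\begin{equation}\label{eq:behind}
d_\alpha(\partial Y,A)>c\text{ and }d_\alpha(\partial Y,B)>c\ \Longrightarrow\ A,B\text{ cut }Y\text{ and }\Theta_Y(A,B)\le2c.
\end{equation}

\begin{lemma}[Uniqueness of reduced lifts]\label{lem:unique}
Let $n\in N$.
\begin{enumerate}
\item If $n$ preserves a multicurve $\sigma$, then it acts on curves as an element of $N(\sigma)$ does.
\item Let $Y$ be connected, and let $(\partial Y,B)$ and $(\partial Y,nB)$ be reduced. Then for some $B'\in N(\partial Y)nB$, either $B'=B$, or both cut $Y$ and $\Theta_Y(B,B')\le2c$.
\item Let $U,V$ be domains whose boundaries miss each other. If $(n\partial U,\partial V)$ is reduced, then $(nU,V)$ is an $N$--translate of $(U,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a marking $\mu$ whose base contains $\sigma$. Change $n$ within $N(\sigma)n$ so as to shorten $n\mu$ towards $\mu$. The pair $(\mu,n\mu)$ is then tight, because curves crossing $\sigma$ have $d_\alpha(\mu,n\mu)\le2c$. By Theorem~\ref{thm:green}, $n$ fixes each curve of $\mu$. If $n$ fixes a marking and $\mu'$ is adjacent to it, then $(\mu',n\mu')$ is tight, so $n$ fixes each curve of $\mu'$. The marking graph is connected, so $n$ fixes all curves.

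(2) Shorten $nB$ towards $B$ in $N(\partial Y)$, obtaining $B'$. If $B'\ne B$, then Theorem~\ref{thm:green} gives $\alpha$ with $d_\alpha(B,B')>k(\alpha)-R$. This curve crosses $\partial Y$, by minimality. Since both pairs are reduced, $d_\alpha(\partial Y,B)$ and $d_\alpha(\partial Y,B')$ exceed $k(\alpha)/10$. Apply \eqref{eq:behind}.

(3) Run the same argument with $B=\partial U$, and with $\partial V$ in place of $\partial Y$. By (P1) there is no such $\alpha$. Hence $n\partial U=n'\partial U$ for some $n'\in N(\partial V)$, and $nU=n'U$ by (1).
\end{proof}

For connected non-annular $W$, let $L_W$ be the graph $\C W/\Stab_N(W)$. By Lemma~\ref{lem:unique}(1), it equals $\C W/N(\partial W)$.

\begin{lemma}[Lifting geodesics]\label{lem:geod}
The graph $L_W$ is hyperbolic, with the same constant as $\C W$. If $u,v\in\C W$ and $(u,v)$ is reduced, then every geodesic of $L_W$ between their images lifts to a geodesic from $u$ to $v$.
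\end{lemma}

\begin{proof}
Every lift of a geodesic is a geodesic. Choose a lift from $u$ to some $nv$, with $i(v,nv)$ minimal. If $nv\ne v$, then some killed $\alpha$ has $d_\alpha(v,nv)>k(\alpha)-R$. By (P1) it misses $\partial W$, so it lies in $W$. Either $u$ misses $\alpha$, or $d_\alpha(u,nv)>c$. By (P3), some vertex of the lift misses $\alpha$, and is therefore fixed by $\Gamma_\alpha$. Applying a suitable element of $\Gamma_\alpha$ to the part of the lift beyond that vertex lowers $i(v,nv)$, a contradiction.

Similarly, lift the sides of a geodesic triangle consecutively, from $v$ to $nv$, with $i(v,nv)$ minimal. If $nv\ne v$, then $d_\alpha(v,nv)>3c$ forces a vertex missing $\alpha$, and we reach the same contradiction. So geodesic triangles lift, and are thin.
\end{proof}

\begin{lemma}[Triples]\label{lem:triples}
Let $A,B$ cut the connected domain $Y$.
\begin{enumerate}
\item If $(\partial Y,A)$ and $(\partial Y,B)$ are tight and $\Theta_Y(A,B)>2c$, then no killed $\alpha$ crossing $\partial Y$ has $d_\alpha(A,B)>\frac45k(\alpha)$.
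\item If $(A,B)$ is tight and $d_Y(A,B)>2c$, then $(\partial Y,A)$ and $(\partial Y,B)$ are reduced. If moreover $Y$ is non-annular, then $\C Y\to L_Y$ preserves the distances from $\pi_Y(A)$ to $\pi_Y(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:behind}. For (2), suppose that $d_\alpha(\partial Y,A)>\frac45k(\alpha)$. By (P2), $d_Y(\alpha,A)\le c$. Hence $d_Y(\alpha,B)>c$, so $B$ crosses $\alpha$ and $d_\alpha(\partial Y,B)\le c$. This contradicts tightness. Finally, if $u\in\pi_Y(A)$ and $v\in\pi_Y(B)$, then $(u,v)$ is reduced by (P1) and (P4), and Lemma~\ref{lem:geod} applies.
\end{proof}

\section{The quotient is hierarchically hyperbolic}\label{sec:axioms}

\subsection{The two cases}
We check the axioms for two spaces at once. The second is needed to construct the quasi-lines for the first.

\textbf{The marking case.} Here $k$ is $MCG(S)$--invariant, $\X$ is the marking graph, and $\frakS$ is the set of all domains.

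\textbf{The arc case.} Here a curve $\gamma$ cuts $S$ into a twice-punctured disc and a subsurface $\Sigma$, and all killed curves miss $\gamma$ and differ from it. The vertices of $\X$ are the duals of $\gamma$. Two are adjacent if their arcs in $\Sigma$ are disjoint or equal. The set $\frakS$ consists of the non-annular members of $\W(\gamma)$. No two of these are orthogonal.

In both cases, vertices of $\X$ cut every connected $Y\in\frakS$. Adjacent vertices are $O(1)$--close in each such $Y$, and in each killed annulus that they both cut. Moreover, a bound on $d_Y(x,y)$ for all connected $Y\in\frakS$ gives a bound on $d_\X(x,y)$. This follows from the distance formula of Masur--Minsky for markings \cite{MM00}, and from that of Masur--Schleimer for the graph of arcs with both ends on a given boundary component \cite{MSc}.

The following is proved in Section~\ref{sec:lines}, using only the arc case of the present section.

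\begin{prop}[Quasi-lines]\label{prop:lines}
Let $k$ be $MCG(S)$--invariant and let $k(\gamma)=\infty$. Then $\Stab(\gamma)$ acts on a quasi-line $L_\gamma$, with $\Stab_N(\gamma)$ acting trivially and $T_\gamma$ loxodromically. There are an increasing function $F$ and an equivariant assignment of a non-empty set $\lambda_\gamma(u)\subseteq L_\gamma$ to each curve $u$ crossing $\gamma$, such that
$$\diam(\lambda_\gamma(u)\cup\lambda_\gamma(v))\le F(\Theta_\gamma(u,v)).$$
\end{prop}

We apply this to one curve in each surviving orbit, and translate by $MCG(S)$. Call $Y\in\frakS$ \emph{active} if it is connected and is not a killed annulus. For active non-annular $Y$, let $\lambda_Y$ be $\pi_Y$ followed by $\C Y\to L_Y$. For every active $Y$ we extend $\lambda_Y$ to systems by taking unions. It is $\Stab_N(Y)$--invariant, and for a single function $F$,
\begin{equation}\label{eq:control}
\bar d_Y(A,B):=\diam(\lambda_Y(A)\cup\lambda_Y(B))\le F(\Theta_Y(A,B)).
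\end{equation}
For inactive $Y$, let $L_Y$ be a point. Bars denote $N$--orbits. The spaces $L_{nY}$, for $n\in N$, are canonically identified, and we call the result $L_{\bar Y}$.

\begin{defn}[Projections]
For active $Y$, let $\pi_{\bar Y}(\bar B)$ be the union of the sets $\lambda_Y(B)$ over all representatives $B$ such that $(\partial Y,B)$ is reduced. Set $\rho^{\bar U}_{\bar Y}=\pi_{\bar Y}(\overline{\partial U})$ if $\bar U$ is properly nested in, or transverse to, $\bar Y$. If $\bar Y$ is properly nested in an active $\bar W$, set $\rho^{\bar W}_{\bar Y}(\bar v)=\pi_{\bar Y}(\bar v)$ for vertices $\bar v$ of $L_W$.
\end{defn}

By Lemma~\ref{lem:unique}(2) and \eqref{eq:control}, the set $\pi_{\bar Y}(\bar B)$ is uniformly bounded, and can be computed coarsely from any one reduced representative. The sets $\rho^{\bar U}_{\bar Y}$ are non-empty. Indeed, a nested pair of representatives has reduced boundaries, and all representatives of transverse orbits are transverse.

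\subsection{Verification of the axioms}
\begin{prop}\label{prop:hhs}
In both cases, $(\X/N,\frakS/N)$ is an HHS.
\end{prop}

\begin{proof}
In this proof, bounds may depend on $S$ and $k$. The spaces $L_{\bar Y}$ are uniformly hyperbolic by Lemma~\ref{lem:geod} and Proposition~\ref{prop:lines}.

\textbf{Nesting, orthogonality and finite complexity:} Nested chains lift, so nesting is a partial order with bounded chains, and orthogonality passes to nested orbits. By Lemma~\ref{lem:unique}(3), if two orbits are nested or orthogonal, then so is every pair of representatives with reduced boundaries. Hence orthogonal orbits are distinct and incomparable.

For containers, let $U\nest T$, and suppose that $\bar V\nest\bar T$ and $\bar V\perp\bar U$. Choose $V\nest T$, and shorten $\partial V$ towards $\partial U$ in $N(\partial T)$. Curves crossing $\partial T$ have $d_\alpha(\partial U,\partial V)\le2c$, so the pair is reduced and $V\perp U$. Thus a container for $U$ in $T$ maps to a container for $\bar U$ in $\bar T$.

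\textbf{Projections:} Given an edge of $\X/N$, shorten a lift of one endpoint towards $\partial Y$, and lift the edge there. Both endpoints are then reduced with respect to $\partial Y$. So $\pi_{\bar Y}$ is coarsely Lipschitz by \eqref{eq:control}. It is coarsely onto by the next step.

\textbf{Partial realization:} Let $\bar V_1,\dots,\bar V_r$ be pairwise orthogonal. Choose representatives in turn, shortening $\partial V_j$ towards the union of the earlier boundaries. They are pairwise orthogonal by Lemma~\ref{lem:unique}(3).

In the marking case, take a marking $x$ whose base contains every $\partial V_j$, and a lift of the prescribed vertex for each active non-annular $V_j$. For each active annulus $V_j$, twist $x$ about it until $\lambda_{V_j}(x)$ is near the prescribed point. This is possible because a loxodromic acts coboundedly on a quasi-line, and it changes only the transversal to $V_j$. In the arc case $r=1$, and we take a dual $x$ whose arc in $\Sigma$ lies in $V_1$ and misses the prescribed curve.

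In both cases $(\partial V_j,x)$ is reduced, so $\bar x$ has the prescribed coordinates. If $\rho^{\bar V_j}_{\bar Y}$ is defined, translate $x$ and $V_j$ together so as to shorten $x$ towards $\partial Y$. In the arc case, shorten $\partial V_1$ instead, and then shorten $x$ in $N(\partial V_1)$. Now $x$ and $\partial V_j$ are both reduced with respect to $\partial Y$, and $\Theta_Y(x,\partial V_j)=O(1)$. So $\pi_{\bar Y}(\bar x)$ is near $\rho^{\bar V_j}_{\bar Y}$.

\textbf{Transversality and consistency:} The inequality is trivial unless both domains are active. Let $\bar Y\pitchfork\bar Z$ be active, and choose representatives with $(\partial Y,\partial Z)$ and $(\partial Y,x)$ tight. Shorten $x$ towards $\partial Z$ in $N(\partial Y)$. If $\Theta_Y(x,\partial Z)\le2c$, we are done. Otherwise $(\partial Z,x)$ is reduced, by Lemma~\ref{lem:triples}(1).

Every member of $\W(Y)$ is transverse to every member of $\W(Z)$, because $\partial Y$ crosses $\partial Z$ if either domain is an annulus. So (P2) gives $\Theta_Z(x,\partial Y)\le c$, and $\pi_{\bar Z}(\bar x)$ is near $\rho^{\bar Y}_{\bar Z}$.

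If $U\nest V$, then shortening the multicurve $\partial U\cup\partial V$ towards $\partial Y$ shows that $\rho^{\bar U}_{\bar Y}$ and $\rho^{\bar V}_{\bar Y}$ are close when both are defined.

\textbf{Bounded geodesic image:} This axiom and the next are again trivial unless both domains are active. Let $Y$ be properly nested in $W$, with both active.

\begin{claim}\label{claim:bgi}
Let $u,v\in\C W$ cut $Y$, with $(\partial Y,u)$ and $(\partial Y,v)$ tight, and suppose that $\bar d_Y(u,v)>F(2c)$. Then every geodesic from $\bar u$ to $\bar v$ in $L_W$ has a vertex with a lift to $\C W$ that does not cut $Y$.
\end{claim}

\begin{proof}
Shorten $v$ towards $u$ in $N(\partial W\cup\partial Y)$. This preserves the hypotheses, so $\Theta_Y(u,v)>2c$. The pair $(u,v)$ is now reduced: use Lemma~\ref{lem:triples}(1) for curves crossing $\partial Y$, and (P1) for curves crossing $\partial W$. By Lemma~\ref{lem:geod}, the geodesic lifts to one from $u$ to $v$.

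Choose $Y'\in\W(Y)$ with $d_{Y'}(u,v)>2c$. Each member of $\W(Y)$ is properly nested in or transverse to $W$, and (P1) excludes the latter for $Y'$. By (P3), some vertex of the lift does not cut $Y'$. It then does not cut $Y$.
\end{proof}

Every vertex of $L_W$ has a lift that is tight with respect to $\partial Y$, found by shortening in $N(\partial W)$. A vertex of $\C W$ that does not cut $Y$ maps close to $\rho^{\bar Y}_{\bar W}$. The axiom follows by applying the claim to subsegments.

\textbf{Consistency for nesting:} Shorten $x$ towards $\partial W$. Call a curve $\delta\in\C W$ \emph{exceptional} for $x$ if $d_{Y'}(x,\partial W)>10c$ for some $Y'\in\W(\delta)$ transverse to $W$. In that case $d_W(x,\delta)\le c$ by (P2).

Now shorten $x$ towards $\partial Y$ in $N(\partial W)$, and choose $u\in\pi_W(x)$ cutting $Y$. By (P1) and (P4), both $x$ and $u$ are tight with respect to $\partial Y$. Unless $Y$ is an exceptional annulus, we have
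\begin{equation}\label{eq:nested}
\Theta_Y(x,u)=O(1).
\end{equation}
Indeed, (P4) handles the members of $\W(Y)$ nested in $W$, and (P1) handles the transverse ones. If $\pi_{\bar W}(\bar x)$ is far from $\rho^{\bar Y}_{\bar W}$, then $Y$ is not exceptional. The axiom then follows from \eqref{eq:nested} and bounded geodesic image.

\textbf{Large links:} For a disconnected domain, use its components. Let $W$ be active and non-annular, and shorten $x$ and $y$ towards $\partial W$. The exceptional curves for $x$ form a multicurve. Indeed, if two of them crossed, then the associated domains $Y_1',Y_2'$ would be transverse, with $d_{Y'_1}(x,\partial Y_2')>c$ and $d_{Y_2'}(x,\partial Y_1')>c$, contrary to (P2).

Choose a geodesic of $L_W$ from each point of $\lambda_W(x)$ to each point of $\lambda_W(y)$. These two sets have bounded cardinality. Let $\mathcal V$ consist of the vertices of these geodesics and the images of the exceptional curves for $x$ and for $y$. Both the size and the diameter of $\mathcal V$ are at most linear in $\bar d_W(x,y)$. For one lift of each element of $\mathcal V$, list the maximal connected domains of $\frakS$ that are nested in $W$ and are not cut by it. There are at most three for each lift.

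Let $Y$ be active and properly nested in $W$, with $\pi_{\bar Y}(\bar x)$ far from $\pi_{\bar Y}(\bar y)$. Shorten $x$ and $y$ separately towards $\partial Y$ in $N(\partial W)$, which does not affect $\mathcal V$. Either $Y$ is an exceptional annulus, or \eqref{eq:nested} lets us apply Claim~\ref{claim:bgi} to some $u\in\pi_W(x)$ and $v\in\pi_W(y)$. In both cases a lift of an element of $\mathcal V$ does not cut $Y$. So $\bar Y$ is nested in the orbit of a listed domain.

\textbf{Uniqueness:} Suppose that all projections of $\bar x,\bar y$ are within $\kappa$ of each other, and choose tight representatives $(x,y)$. By Lemma~\ref{lem:triples}(2), every active non-annular $Y$ satisfies
\begin{equation}\label{eq:dictionary}
d_Y(x,y)\le\diam(\pi_{\bar Y}(\bar x)\cup\pi_{\bar Y}(\bar y))+O(1).
\end{equation}
This suffices in the arc case. In the marking case, $k$ takes finitely many values, so tightness bounds $d_\alpha(x,y)$ for killed $\alpha$.

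Let $\delta$ be an active annulus with $d_\delta(x,y)>2c$. By Lemma~\ref{lem:triples}(2), $\bar d_\delta(x,y)$ is bounded in terms of $\kappa$. Choose $j$ with $d_\delta(x,T_\delta^jy)=O(1)$. The twist does not affect the other members of $\W(\delta)$, so \eqref{eq:dictionary} bounds $\Theta_\delta(x,T_\delta^jy)$. Hence $\bar d_\delta(y,T_\delta^jy)$ is bounded. As $T_\delta$ is loxodromic on $L_\delta$, this bounds $|j|$, and thus $d_\delta(x,y)$. All projections of $x,y$ are now bounded in terms of $\kappa$, so $d_\X(x,y)$ is too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
In the marking case, $MCG(S)/N$ acts properly and cocompactly on $\X/N$, and with finitely many orbits on $\frakS/N$. All the data in Proposition~\ref{prop:hhs} are equivariant by construction.
\end{proof}

\section{Quasi-lines for the surviving twists}\label{sec:lines}

\subsection{Quasimorphisms from hyperbolic quotients}
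The next lemma adapts the maximizing sections of Neumann--Reeves \cite{NR} to graphs that need not be locally finite.

\begin{lemma}\label{lem:NR}
Let $T$ be an automorphism of a connected graph $Z$ such that $Z/\langle T\rangle$ is hyperbolic. Suppose that $|j|$ is bounded by a function of $d(z,T^jz)$, independently of the vertex $z$. Then the centralizer of $T$ in $\mathrm{Aut}(Z)$ has a homogeneous quasimorphism $\phi$ with $\phi(T)=1$, such that $|\phi(g)|$ is at most linear in $d(z,gz)$.
\end{lemma}

\begin{proof}
The map $Z\to Z/\langle T\rangle$ is an infinite cyclic cover, and loops of bounded length have bounded monodromy. The linear isoperimetric inequality in the base gives $\kappa>0$ with $|j|\le\kappa\,d(z,T^jz)$ for all $z$ and $j$. Define
$$\psi(u,v)=\min_{j\in\Z}\big(2\kappa\,d(u,T^jv)+j\big).$$
The minimum exists, and $|\psi(u,v)|\le2\kappa\,d(u,v)$. The function $\psi$ satisfies the triangle inequality, and $\psi(u,Tv)=\psi(T^{-1}u,v)=\psi(u,v)-1$.

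Let $P$ be a geodesic from $u$ to $T^jv$, for a minimizing $j$. Let $p,q$ occur on $P$ in this order, and choose $m$ minimizing $\bar d=d(p,T^mq)$. By the minimality of $j$,
$$2\kappa\,d(p,q)\le2\kappa\bar d+m\le2\kappa\bar d+\kappa\big(d(p,q)+\bar d\big).$$
So $d(p,q)\le3\bar d$, and $P$ projects to a uniform quasigeodesic.

The function $y\mapsto\psi(u,y)+\psi(y,v)-\psi(u,v)$ is $T$--invariant and Lipschitz, and it vanishes on $P$. By hyperbolicity, any three vertices therefore admit a vertex $y$ at which this function is uniformly bounded for all six ordered pairs. Put $\Phi(u,v)=\frac12(\psi(v,u)-\psi(u,v))$. It is antisymmetric, so $\Phi(u,v)+\Phi(v,w)-\Phi(u,w)$ is uniformly bounded. Also $\Phi(z,T^mz)=m$. Let $\phi$ be the homogenization of $g\mapsto\Phi(z,gz)$.
\end{proof}

\subsection{One side of a curve}
Consider the arc case, and let $T=T_\gamma$. Let $\D$ be the subgraph of $\X$ with the same vertices, and with those edges $ww'$ that have $d_\gamma(w,w')\le5c$. By Lemma~\ref{lem:twist}, $w$ and $Tw$ are adjacent in $\D$, and every edge of $\X$ becomes an edge of $\D$ after applying a power of $T$ to one end. So $\D$ is connected, and
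\begin{equation}\label{eq:DX}
\min_j d_\D(u,T^jw)\le d_\X(u,w).
\end{equation}
Adjacent vertices of $\D$ have bounded intersection number, so $\theta_\gamma$ is at most linear in $d_\D$.

\begin{lemma}\label{lem:proper}
The action of $T$ on $\D/N$ satisfies the hypotheses of Lemma~\ref{lem:NR}.
\end{lemma}

\begin{proof}
The quotient of $\D/N$ by $\langle T\rangle$ is quasi-isometric to $\X/N$. By Proposition~\ref{prop:hhs}, this is an HHS without orthogonal domains, so it is hyperbolic \cite[Corollary 2.15]{BHS21}.

Fix a dual $u$. We claim that if $w,w'$ are lifts of a vertex within distance $l$ of $\bar u$, and $(u,w)$ and $(u,w')$ are tight, then $d_\gamma(w,w')$ is bounded in terms of $l$.

By \eqref{eq:dictionary} and the distance formula, $d_\X(u,w)$ and $d_\X(u,w')$ are bounded. By \eqref{eq:DX}, there are $a,a'\in\langle T\rangle$ with $\theta_\gamma(u,aw)$ and $\theta_\gamma(u,a'w')$ bounded. We grow two sequences of curves, starting at $w$ and at $w'$. If their last terms $v,v'$ differ, then Theorem~\ref{thm:green} gives $\alpha$ with $d_\alpha(v,v')>k(\alpha)-R$, and $b\in\Gamma_\alpha$ with
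$$i(v,bv')=i(b^{-1}v,v')<i(v,v').$$
If $\alpha$ crosses $u$, then $d_\alpha(u,v)$ or $d_\alpha(u,v')$ is at least $k(\alpha)/3$, and we append $b^{-1}v$ or $bv'$ accordingly. If $\alpha$ misses $u$, we apply $b$ to the whole second sequence. As $b$ fixes $u$ and $\gamma$, this preserves the tightness and the angle bound for its first term.

Eventually both sequences end at the same curve $w^*$. By Proposition~\ref{prop:descent}, with $x=u$, the curve $w^*$ is obtained from each first term by bending a frame of killed curves. Lemma~\ref{lem:drift} at $\gamma$ bounds $d_\gamma(u,aw^*)$ and $d_\gamma(u,a'w^*)$. Since $d_\gamma(u,aw)$ and $d_\gamma(u,a'w')$ are bounded too, so are $d_\gamma(w,w^*)$ and $d_\gamma(w',w^*)$. This proves the claim.

Now take a path of length $l$ from $\bar u$ to $T^j\bar u$. Lift its endpoints to $w_0=u$ and $w_l=T^ju$; the pair $(u,w_l)$ is tight by (P5). Shorten lifts $w_s$ of the other vertices towards $u$. A lift of $\bar w_{s+1}$ adjacent to $w_s$ is also tight with respect to $u$, so the claim bounds $d_\gamma(w_s,w_{s+1})$. Summing bounds $|j|$ in terms of $l$.
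\end{proof}

\subsection{Combining the two sides}
\begin{proof}[Proof of Proposition \ref{prop:lines}]
Cut $S$ along $\gamma$, creating boundary components $\gamma_+,\gamma_-$. Let $\Lambda$ be the pure mapping class group of the cut surface, relative to its boundary. Its image $H$ in $\Stab(\gamma)$ is normal and of finite index, and the kernel is generated by $T_{\gamma_+}T_{\gamma_-}^{-1}$ \cite[Theorem 3.18]{FM}.

For $\epsilon=\pm$, let $\Sigma_\epsilon$ be the component containing $\gamma_\epsilon$. Form $S_\epsilon$ by attaching a twice-punctured disc along $\gamma_\epsilon$, and a once-punctured disc along the other boundary component if there is one. Keep the values of $k$ on the curves of $\Sigma_\epsilon$, and kill no other curves. This is an instance of the arc case, with data $\X_\epsilon,\D_\epsilon,N_\epsilon$.

The group $\Lambda$ acts on $\D_\epsilon/N_\epsilon$. By Lemmas~\ref{lem:NR} and~\ref{lem:proper}, it has a homogeneous quasimorphism $\phi_\epsilon$ with $\phi_\epsilon(T_{\gamma_\epsilon})=1$ that vanishes on the kernel of this action. That kernel contains $T_{\gamma_{-\epsilon}}$, and $\Gamma_\alpha$ for every killed $\alpha$ missing $\gamma$. Homogeneous quasimorphisms are additive on commuting elements. So $\phi=\phi_++\phi_-$ descends to $H$, vanishes on $N(\gamma)$, and has $\phi(T_\gamma)=1$.

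Fix a dual $w$ of $\gamma$. We claim that
\begin{equation}\label{eq:phi}
|\phi(g)|\text{ is bounded by a function of }\Theta_\gamma(w,gw).
\end{equation}
Let $\tau$ be the signed stable translation length on $\C\gamma$. This is a homogeneous quasimorphism with $\tau(T_\gamma)=1$ and $|\tau(g)|\le d_\gamma(w,gw)$. Define $\tau_\epsilon$ on $\Lambda$ in the same way, using $S_\epsilon$.

We have $\tau=\tau_++\tau_-$. To see this, lift $g\in\Lambda$ to the universal cover so that it fixes a lift of $\gamma$ pointwise. Then $\tau(g)$ is the sum of its suitably signed translation numbers on the two intervals at infinity. The number on side $\epsilon$ is determined by the action on the boundary lines of the adjacent lift of $\Sigma_\epsilon$. It is therefore the same in $S$ as in $S_\epsilon$, where the other side contributes $0$.

The quasimorphism $\phi_\epsilon-\tau_\epsilon$ is at most linear in the displacement of a base vertex of $\D_\epsilon$, and is unchanged by multiplication by $T_{\gamma_\epsilon}$. By \eqref{eq:DX}, it is at most linear in the displacement in $\X_\epsilon$. By the distance formula for arcs, that displacement is bounded in terms of $\Theta_\gamma(w,gw)$. This proves \eqref{eq:phi}.

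Average $\phi$ over conjugation by $\Stab(\gamma)/H$, and extend it to a homogeneous quasimorphism on $\Stab(\gamma)$ by $g\mapsto\phi(g^m)/m$, where $m$ is the index of $H$. All the properties above persist. By Lemma~\ref{lem:unique}(1), $N(\gamma)$ has finite index in $\Stab_N(\gamma)$, so $\phi$ descends to $\Stab(\gamma)/\Stab_N(\gamma)$. By \cite[Lemma 4.15]{ABO}, a non-zero homogeneous quasimorphism is a quasi-isometry from some Cayley graph of the group to $\mathbb R$. Let $L_\gamma$ be this graph.

Each curve crossing $\gamma$ is $O(1)$--close to its shadows for $\Theta_\gamma$, and there are finitely many $\Stab(\gamma)$--orbits of duals. So for some $E$, every $u$ crossing $\gamma$ admits $g\in\Stab(\gamma)$ with $\Theta_\gamma(u,gw)\le E$. Let $\lambda_\gamma(u)$ be the image in $L_\gamma$ of the set of all such $g$. The required estimate follows from \eqref{eq:phi}.
\end{proof}

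\section{Consequences and obstructions}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:main}}
Hierarchical hyperbolicity is Theorem~\ref{thm:structure}.

\textbf{Orders of twists:} Suppose that $T_\alpha^j\in N$ with $0<j\le k(\alpha)/2$, where $k(\alpha)=\infty$ is allowed. Let $u$ be a dual of $\alpha$. Then $T_\alpha^ju\ne u$ and $d_\alpha(u,T_\alpha^ju)=j+O(1)$. Every other annular distance is $O(1)$. This is (P5) for curves missing $\alpha$, and for curves crossing $\alpha$ it holds because $u$ and $T_\alpha^ju$ meet $\alpha$ at most twice. This contradicts Theorem~\ref{thm:green}.

\textbf{Acylindrical hyperbolicity:} Let $Y_0$ be a connected domain of complexity $1$. Slopes given by ratios of consecutive Fibonacci numbers go to infinity in $\C Y_0$, with annular distances $O(1)$. So $L_{Y_0}$ is unbounded by Lemma~\ref{lem:geod}.

By \cite[Theorem 3.2]{PS}, an HHG has an invariant set of pairwise orthogonal unbounded domains into which all unbounded domains nest. This set cannot contain the orbit of a proper connected domain $Y$. Indeed, let $\beta$ be dual to one component of $\partial Y$ and miss the others. Then $\partial Y$ and $T_\beta\partial Y$ cross and form a reduced pair. By Lemma~\ref{lem:unique}(3), $\bar Y$ and $T_\beta\bar Y$ are neither equal nor orthogonal.

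Hence $L_S$ is unbounded. The action on it is cobounded, and acylindrical by \cite[Theorem K]{BHS17}. The group is not virtually cyclic, since the image of $\Stab(Y_0)$ is an infinite subgroup with bounded orbits in $L_S$.\qed

\subsection{Multitwists}
\begin{prop}\label{prop:bp}
Let $S$ be closed of genus $g\ge3$, and let $n\ge1$. The quotient of $MCG(S)$ by the $n$-th powers of all bounding pair maps is not an HHG.
\end{prop}

There are finitely many conjugacy classes of bounding pair maps, so this contradicts the general form of the conjecture in \cite{MS24}. The proof applies equally to the extended mapping class group.

\begin{proof}
Two homologous non-separating curves are joined by a sequence in which consecutive terms form bounding pairs \cite{Put}. So the image $t_a$ of $T_a^n$ depends only on the homology class of $a$, and commutes with the image of the Torelli group. Hence the group $D$ generated by the $t_a$ maps to $Sp(2g,\Z)$ with central kernel. Its image is infinite and normal, so it has finite index by the Margulis normal subgroup theorem, and contains a Heisenberg group. Thus $D$ contains a finitely generated nilpotent group that is not virtually abelian. But finitely generated subgroups of an HHG are virtually abelian or contain $F_2$ \cite{DHS20}.
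\end{proof}

\subsection{Residual finiteness}
Let $S$ be the five-punctured sphere and $P$ its pure mapping class group.

\begin{prop}\label{prop:galois}
There is a finite-index subgroup $P_0\le P$ with the following property. Let $Q\le P_0$ be normal in $P$. Suppose that curve stabilizers have finite image in $P/Q$, and that every closed edge-path of length $5$ in $\C S/Q$ lifts to a closed path. Then $P/Q$ is not residually finite.
\end{prop}

\begin{proof}
Let $x_{i,i+1}$ be the twist about the standard curve enclosing punctures $i$ and $i+1$, with indices modulo $5$. Forgetting the fifth puncture is a retraction $r$ of $P$ onto the free group $\mathbb F=\langle x,y\rangle$, where $x=x_{12}$ and $y=x_{23}$. The absolute Galois group of $\mathbb Q$ embeds in the Grothendieck--Teichm\"uller group \cite{Iha}. In particular, there is an element $f\ne1$ of the closed commutator subgroup of the profinite completion $\widehat{\mathbb F}$ such that, in $\widehat P$,
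$$f(x_{12},x_{23})f(x_{34},x_{45})f(x_{51},x_{12})f(x_{23},x_{34})f(x_{45},x_{51})=1.$$
Abelianizing shows that $f$ is not in the compact set $\overline{\langle y\rangle}\,\overline{\langle x\rangle}$. Choose a finite quotient $\mathbb F/\mathbb F_0$ in which $f\notin\langle y\rangle\langle x\rangle$, and let $P_0=r^{-1}(\mathbb F_0)$.

The five pairs of twists above fix, respectively, the curves $c_1,\dots,c_5$ labelled $45,12,34,51,23$. These form a closed path. The five substitution maps $\mathbb F\to P/Q$ therefore have finite image. Choose $w\in\mathbb F$ that agrees with $f$ under all five, and modulo $\mathbb F_0$. Substituting $w$ for $f$ gives elements $w_j\in\Stab(c_j)$ whose product dies in every finite quotient of $P/Q$.

Suppose that $P/Q$ is residually finite. Then $w_1\cdots w_5\in Q$, so the path $c_1,w_1c_2,w_1w_2c_3,\dots,w_1\cdots w_5c_1$ closes up in the quotient. A closed lift can be translated to contain the consecutive vertices $c_5,c_1,qwc_2$, for some $q\in\Stab_Q(c_1)$. Non-adjacent vertices of a pentagon in $\C S$ meet twice \cite[Lemma 4.2]{Luo}. So $r(q)wc_2$ is adjacent to $c_5$ in the Farey graph of $S-c_1$.

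The group $\mathbb F$ acts on this graph as the level $2$ congruence subgroup. The stabilizer of $c_2$ is $\langle x\rangle$, and the neighbors of $c_5$ in $\mathbb Fc_2$ are the $y^mc_2$. Hence $r(q)w\in\langle y\rangle\langle x\rangle$. As $r(q)\in\mathbb F_0$, this is a contradiction.
\end{proof}

This applies to the hyperbolic group $\bar G_1=MCG(S)/N_1$ of \cite[Proposition 8.13]{BHMS}, whose construction uses residual finiteness only for virtually Fuchsian groups. There, curve stabilizers have finite image, closed paths of length at most $7$ lift, and $N_1$ lies in the finite-index subgroup chosen in \cite[Lemma 8.1]{BHMS}. That subgroup may be taken inside $P_0$, and then $\bar G_1$ is not residually finite.

\end{document}
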